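\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pt}{\mathrm{pt}}

\title{The size of a symplectic filling and $SU(2)$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

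\begin{document}

\begin{abstract}
Let $Y$ be a rational homology 3-sphere with cyclically finite fundamental group. We prove that $\pi_1(Y)$ has an irreducible $SU(2)$ representation as soon as $Y$ has a minimal symplectic filling $W$ with $(b_2(W)+1)\,|H_1(W)|^2>|H_1(Y)|$. This is sharp for every value of $b_2(W)$ and $|H_1(W)|$. The case $H_1(Y)=0$ extends a theorem of Baldwin and Sivek from Stein domains to all minimal symplectic fillings.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BS18}, Baldwin and Sivek used instanton Floer homology to relate Stein fillings to the fundamental group. Their main theorem produces a nontrivial homomorphism $\pi_1(Y)\to SU(2)$ whenever $Y$ bounds a Stein domain other than an integer homology ball. Abelian representations already do this unless $H_1(Y)=0$, so the theorem is really about integer homology spheres. We show here that it is the first case of a sharp inequality, which applies to rational homology spheres and to all minimal symplectic fillings, and which produces irreducible representations.

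\begin{theorem}\label{thm:main}
Let $Y$ be a rational homology sphere with $\pi_1(Y)$ cyclically finite. If $Y$ has a minimal symplectic filling $W$ with
\[ \big(b_2(W)+1\big)\cdot|H_1(W)|^2>|H_1(Y)|, \]
then there is an irreducible representation $\pi_1(Y)\to SU(2)$.
\end{theorem}

Here $H_1(W)$ may be infinite. A \emph{filling} is a connected strong symplectic filling of some contact structure, and it is \emph{minimal} if it contains no embedded symplectic sphere of square $-1$. Stein domains are minimal. A weak filling of a rational homology sphere can be deformed to a strong one \cite{OO,Eli}, so the theorem also covers weak fillings with no smoothly embedded $(-1)$-sphere.

\emph{Cyclical finiteness} \cite{BN} is the nondegeneracy condition used in \cite{BS18,BS23}. It asks that for each reducible $\rho:\pi_1(Y)\to SU(2)$, the cover of $Y$ with group $\ker(\ad\rho)$ be a rational homology sphere. It holds automatically if $|H_1(Y)|\le5$, or if $H_1(Y)$ is cyclic of prime power order \cite[\S4.1]{BS18}. In particular, we obtain the following strengthening of \cite[Theorem 1.1]{BS18}.

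\begin{corollary}\label{cor:zhs}
If a closed 3-manifold $Y$ has a minimal symplectic filling $W$ which is not an integer homology ball, then $\pi_1(Y)$ has a nontrivial $SU(2)$ representation.
\end{corollary}

\begin{proof}
We may assume $H_1(Y)=0$. If every representation is trivial, then $b_2(W)=0$ and $H_1(W)=0$ by Theorem \ref{thm:main}. By duality, $W$ is then a homology ball.
\end{proof}

For context, it is conjectured that every closed 3-manifold other than $S^3$ has a nontrivial $SU(2)$ representation \cite[Conjecture 1.2]{BS18}. This is now known for toroidal manifolds \cite{LPZ} and in Heegaard genus two \cite{BS23}, among other cases. To our knowledge, fillings were previously known to force an irreducible representation in the following situations:
\begin{itemize}
\item $H_1(Y)=0$, and $Y$ has a filling with $b_2^+>0$ \cite{KM04} or a Stein filling which is not a homology ball \cite[Theorem 1.1]{BS18};
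\item $\pi_1(Y)$ is cyclically finite, and a 4-manifold bounded by $Y$ carries more than $|H_1(Y)|$ Stein structures with distinct real Chern classes \cite[Theorem 1.7]{BS18};
\item $\pi_1(Y)$ is cyclically finite, and $Y$ has a simply connected weak filling with $b_2^+>0$ \cite[Proposition 4.3]{BS23}.
\end{itemize}
Theorem \ref{thm:main} uses only the homology of one filling, which may be negative definite and may have any fundamental group. It does not subsume the second criterion. On the other hand, that criterion works by showing that $Y$ is not an instanton L-space, whereas Theorem \ref{thm:main} also finds irreducible representations for instanton L-spaces; see Section \ref{sec:examples}.

Call a rational homology sphere $Y$ \emph{nondegenerate $SU(2)$-abelian} if $\pi_1(Y)$ is cyclically finite and has no irreducible $SU(2)$ representation. Theorem \ref{thm:main} says that minimal fillings of such $Y$ satisfy
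\begin{equation}\label{eq:main}
\big(b_2(W)+1\big)\cdot|H_1(W)|^2\le|H_1(Y)|.
\end{equation}
For lens spaces, this inequality is due to Aceto, McCoy and Park \cite[Theorem 1.1]{AMP}. Lens spaces realize equality for every value of $b_2(W)$ and $|H_1(W)|$. A related bound, on the signature of an $SU(2)$-simple knot of prime determinant, is \cite[Proposition 3.1]{BS23}.

We deduce \eqref{eq:main} from two results, one symplectic and one smooth. If $\partial W=Y$, say that $\pi_1(Y)$ is \emph{dense} in $\pi_1(W)$ if its image lies in no proper subgroup of finite index. In that case $H_1(Y)\to H_1(W)$ is onto.

\begin{theorem}\label{thm:symplectic}
Let $W$ be a filling of a nondegenerate $SU(2)$-abelian manifold $Y$. Then
\begin{enumerate}
\item $W$ is negative definite;
\item $\pi_1(Y)$ is dense in $\pi_1(W)$;
\item if $W$ is minimal, then no class in $H_2(W)$ has square $-1$.
\end{enumerate}
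\end{theorem}

Part (1) removes the hypothesis of simple connectivity from \cite[Proposition 4.3]{BS23}, as the authors of that paper anticipated.

\begin{theorem}\label{thm:smooth}
Let $Y$ be nondegenerate $SU(2)$-abelian, and let $W$ be a smooth, compact, connected, negative definite 4-manifold with boundary $Y$ such that $\pi_1(Y)$ is dense in $\pi_1(W)$. Write its intersection form as $\langle-1\rangle^k\oplus Q_0$, where $Q_0$ does not represent $-1$. Then
\[ (\rank Q_0+1)\cdot|H_1(W)|^2\le|H_1(Y)|. \]
\end{theorem}

Theorem \ref{thm:main} follows at once: by Theorem \ref{thm:symplectic}, a minimal filling satisfies the hypotheses of Theorem \ref{thm:smooth} with $k=0$.

The proof of Theorem \ref{thm:symplectic} is modeled on Ozsv\'ath and Szab\'o's treatment of fillings of L-spaces \cite{OS}, which rests on the absence of $U$-torsion in $HF^-$. The role of $U$ is played by the operator $x^2-4$ studied by Mu\~noz \cite{Mun} and Fr{\o}yshov \cite{Fro02}. As a substitute for $HF^-(Y)$, we use the instanton homology of $Y\#(\Sigma_g\times S^1)$ for large $g$, which we show is a free module over Mu\~noz's ring. Summing with a surface times a circle and then capping off is an idea from \cite{BS18}. Taubes's theorems were applied to fillings in a similar way in \cite{OO}.

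The proof of Theorem \ref{thm:smooth} counts the ends of a moduli space of instantons, following Donaldson \cite{Don83} and Fintushel--Stern \cite{FS84}. As in Fr{\o}yshov's work \cite{Fro04}, the bundle comes from a vector which is shortest in its coset mod $2$. The new point is to take the coset in the \emph{dual} lattice, which prevents instantons from breaking along the abelian flat connections on $Y$. A pigeonhole argument at a vertex of a Voronoi cell supplies such a vector once the rank of the lattice reaches its determinant.

\begin{remark}
We do not remove the hypothesis of cyclical finiteness when $H_1(Y)\neq0$. Nor do we settle whether every boundary of a Stein homology ball, other than $S^3$, has a nontrivial representation.
\end{remark}

\subsection{Organization}
Section \ref{sec:background} collects the results we quote. In Section \ref{sec:vanishing} we prove a vanishing theorem for Donaldson invariants, and in Section \ref{sec:fillings} we use it to prove Theorem \ref{thm:symplectic}. Section \ref{sec:lattices}, which is independent of these two, proves Theorem \ref{thm:smooth}. Section \ref{sec:examples} gives examples.

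\section{Background}\label{sec:background}

All manifolds are smooth and oriented. We often identify classes with their Poincar\'e duals, and we write $\nu(\cdot)$ for a tubular neighborhood.

\subsection{Representations}\label{ssec:reps}
Let $Y$ be nondegenerate $SU(2)$-abelian and let $R(Y)$ be the space of homomorphisms $\pi_1(Y)\to SU(2)$. By \cite[\S4.1]{BS18}, we have $H^1(Y;\ad\rho)=0$ for all $\rho\in R(Y)$. Moreover, $R(Y)$ is a finite disjoint union of conjugacy classes, each a point or a 2-sphere, and $\dim H_*(R(Y);\C)=|H_1(Y)|$.

\subsection{Instanton Floer homology}\label{ssec:floer}
A closed connected 3-manifold $M$ with a 1-cycle $\lambda$ is \emph{admissible} if $\lambda$ has odd intersection with some closed surface. We write $I(M)=I(M,\lambda)$ for its relatively $\Z/8$-graded instanton homology over $\C$, defined using determinant-1 gauge transformations \cite{Don02,KM10}. Let
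\[ \bA(\cdot)=\operatorname{Sym}(H_0\oplus H_2)\otimes\Lambda^*H_1, \]
with complex coefficients. Then $\bA(M)$ acts on $I(M)$ through the $\mu$-map. We write $x$ for the class of a point, and set
\[ U=x^2-4. \]

A homology-oriented cobordism, together with a 2-cycle extending the given 1-cycles and an element of $\bA$, induces a map on $I$. These maps obey the composition law, and they intertwine the actions of classes which are homologous in the cobordism. Adding $2a$ to the 2-cycle, for $a$ closed, multiplies the map by $(-1)^{a\cdot a}$ \cite{Don87}.

A 4-manifold $V$ with admissible boundary has relative invariants $\Psi_V(z)\in I(\partial V)$. If $X=V\cup X'$ is closed with $b_2^+>1$, and the 2-cycles fit together to represent $w\in H^2(X)$, then the Donaldson invariants of $X$ satisfy
\begin{equation}\label{eq:pairing}
D^w_X(zz')=\langle\Psi_V(z),\Psi_{X'}(z')\rangle .
\end{equation}
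For $\hat X=X\#\overline{\CP}{}^2$ with exceptional class $E$, and $z\in\bA(X)$, we have \cite{FS96}
\begin{equation}\label{eq:blowup}
D^w_{\hat X}(z)=D^w_X(z),\qquad D^w_{\hat X}(Ez)=0,\qquad D^{w+E}_{\hat X}(Ez)=\pm D^w_X(z).
\end{equation}

Let $K\subset M$ be a nullhomologous knot with meridian $m$, disjoint from $\lambda$ and from a surface on which $\lambda$ is odd. Floer's exact triangle \cite{BD,Sca} reads
\begin{equation}\label{eq:triangle}
\cdots\to I(M,\lambda)\to I(M_{-1}(K),\lambda)\to I(M_0(K),\lambda+m)\to\cdots.
\end{equation}
Its maps are induced by 2-handle cobordisms, the first with the 2-cycle $\lambda\times[0,1]$.

The next lemma is well known; compare \cite[\S7]{Sca}.

\begin{lemma}\label{lem:onehandle}
Let $S=\#^k(S^1\times S^2)$, and let $j(z):I(M)\to I(M\#S)$ be the map induced by attaching $k$ one-handles and inserting $z\in\Lambda^*H_1(S)$. The images of the $j(z)$ span $I(M\#S)$.
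\end{lemma}

\begin{proof}
By induction we may take $k=1$. Let $\gamma$ generate $H_1(S)$. Applying \eqref{eq:triangle} to an unknot, with $\lambda+m$ in place of $\lambda$, gives $\dim I(M\#S)\le2\dim I(M)$. So it is enough to show that $j(1)\oplus j(\gamma)$ is injective. Composing with a cancelling 2-handle turns $j(1)$ into $\pm\mathrm{id}$ and $j(\gamma)$ into $0$. Composing with a 3-handle instead gives the cobordism $(M\times[0,1])\#(S^1\times S^3)$. This turns $j(\gamma)$ into a nonzero multiple of the identity, because $\mu(\gamma)$ is nonzero on the space $SU(2)$ of framed flat connections on $S^1\times S^3$.
\end{proof}

\subsection{A surface times a circle}\label{ssec:munoz}
Let $\Sigma$ be a closed connected surface of genus $g\ge1$, and let $\bV_g=I(\Sigma\times S^1,\pt\times S^1)$. Let $N_g$ be the moduli space of projectively flat connections on a $U(2)$ bundle of odd degree over $\Sigma$, with fixed determinant. It is a closed, simply connected manifold of dimension $6g-6$, and the $\mu$-classes generate its cohomology over $\C$.

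If $\Sigma\subset M$ and $\lambda\cdot\Sigma$ is odd, then tensoring with the real line bundle dual to $\Sigma$ defines an involution $\epsilon$ of $I(M)$ of degree $4$. Let $\fa$ be the ideal of $\bA(\Sigma)[\epsilon]$ generated by $[\Sigma]$ and $H_1(\Sigma)$.

\begin{theorem}[Mu\~noz \cite{Mun}]\label{thm:munoz}
The space $\bV_g$ is a quotient ring of $\bA(\Sigma)[\epsilon]$, with unit $\Psi_{\Sigma\times D^2}(1)$, of dimension $2\dim H^*(N_g)$. Moreover:
\begin{enumerate}
\item for $M\supset\Sigma$ as above, the action of $\bA(\Sigma)[\epsilon]$ on $I(M)$ factors through $\bV_g$;
\item $U^{n_g}=0$ in $\bV_g$ for some integer $n_g$;
\item $\bV_g/\fa\bV_g\cong\C[x]/(U^{\lceil g/2\rceil})$, and $\fa\bV_1=0$.
\end{enumerate}
\end{theorem}

Part (1) comes from removing $\nu(\Sigma)$ from $M\times[0,1]$; for this and (2), see \cite[Theorem 9]{Fro02} and \cite[\S7]{KM10}. We explain how to read off (3). Put $\alpha=2[\Sigma]$ and $\beta=-4x$. Mu\~noz's presentation of $\bV_g/(\epsilon-1)$, in the form given in \cite[\S3]{CS}, is
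\[ \bigoplus_{k=0}^g\Lambda^k_0H_1(\Sigma)\otimes\C[\alpha,\beta,\gamma]/(\zeta_{g-k},\zeta_{g-k+1},\zeta_{g-k+2}). \]
Here $\Lambda_0^k$ is the primitive part of $\Lambda^k$, the class $\gamma\in\Lambda^2H_1(\Sigma)$ is a multiple of the intersection form, $\zeta_0=1$, $\zeta_i=0$ for $i<0$, and
\[ \zeta_{k+1}=\alpha\zeta_k+k^2(\beta+(-1)^k8)\zeta_{k-1}+2k(k-1)\gamma\zeta_{k-2}. \]
Modulo $\fa$, we get $\zeta_{2i+1}=0$, while $\zeta_{2i}$ is a nonzero multiple of $(\beta-8)^i$. So the quotient by $\fa$ is $\C[x]/(x+2)^{\lceil g/2\rceil}$. The automorphism of $\bV_g$ which multiplies degree $d$ by $e^{\pi id/4}$ preserves $\fa$ and negates $\epsilon$ and $x$. The other factor $\bV_g/(\epsilon+1)$ therefore contributes $\C[x]/(x-2)^{\lceil g/2\rceil}$. For $g=1$ the presentation shows that $\alpha$ and $H_1(\Sigma)$ vanish.

\subsection{Closed symplectic manifolds}
As in \cite{BS18}, we use the case of Witten's conjecture that Kronheimer and Mrowka deduced from work of Feehan and Leness. We write $SW_X$ for the Seiberg--Witten invariant and $K_X$ for the canonical class.

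\begin{theorem}[{\cite[Corollary 7]{KM04}}]\label{thm:witten}
Let $X$ be a closed symplectic 4-manifold with $H_1(X)=0$, with the same $b_2^\pm$ as a smooth hypersurface in $\CP^3$ of even degree at least $6$. Suppose $X$ contains a sphere of square $-1$ and a surface of genus $g\ge2$ and square $2g-2$. Then there is a constant $c\neq0$ such that for all $w\in H^2(X)$ and $h\in H_2(X;\R)$,
\[ D^w_X\big((1+\tfrac x2)e^h\big)=c\,e^{h\cdot h/2}\sum_K(-1)^{(w^2+K\cdot w)/2}SW_X(K)\,e^{K\cdot h}. \]
\end{theorem}

\begin{theorem}[Taubes \cite{Tau}]\label{thm:taubes}
Let $X$ be a closed symplectic 4-manifold with $H_1(X)=0$ and $b_2^+(X)>1$. Then $SW_X(K_X)=\pm1$. If $SW_X(K_X-2e)\neq0$ and $e\neq0$, then for every compatible almost complex structure $J$, the class $e$ is a sum of classes of closed irreducible $J$-holomorphic curves.
\end{theorem}

\begin{lemma}\label{lem:cap}
Any convex boundary component of a compact symplectic 4-manifold $V$ can be capped off symplectically by a manifold $X'$ with $H_1(X')=0$ and $b_2^+(X')>1$. If $\partial V$ is connected and $H_1(\partial V)\to H_1(V)$ is onto, we can also arrange that $X=V\cup X'$ satisfies the hypotheses of Theorem \ref{thm:witten}.
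\end{lemma}

\begin{proof}
This is the construction of \cite[\S3]{KM04}; see also \cite[\S3.2]{BS18}. Eliashberg's cap \cite{Eli} consists of a 2-handle and a Lefschetz fibration over the disk, whose fiber is a closed symplectic surface of genus as large as we like. We may change it by fiber sums. These can be chosen to kill $H_1(X')$ and to create two disjoint surfaces of genus $2$ and square $2$. Under the last hypothesis, Mayer--Vietoris then gives $H_1(X)=0$. Further fiber sums and blow-ups in $X'$, as in \cite[\S3.2]{BS18}, produce a $(-1)$-sphere and the required values of $b_2^\pm(X)$.
\end{proof}

When $H_1(X)\ne0$ we will use the following consequence of Sivek's work instead.

\begin{lemma}\label{lem:nonzero}
Let $(X,\omega)$ be a closed symplectic 4-manifold with $b_2^+(X)>1$ and $[\omega]$ integral, and let $w\in H^2(X)$. There are a blow-up $\tilde X$ with exceptional classes $E_i$, and classes $\tilde w=w+cE_1$ and $R=k[\omega]-\sum E_i$, such that $D^{\tilde w}_{\tilde X}(R^l)\ne0$ for some $l\geq 0$.
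\end{lemma}

\begin{proof}
For large $k$, some blow-up $\tilde X$ has a Lefschetz fibration over $S^2$ with irreducible fibers of genus $g\geq2$ in the class $R$ \cite{Don99,Smi}. Choose $c$ so that $\tilde w\cdot R=1$. The complement $Z$ of $\nu(R)$ is a relatively minimal Lefschetz fibration over $D^2$ with $b_2^+(Z)\ge1$. For such a fibration, \cite[Proposition 8.2]{Siv} says that $\Psi_Z(1)$ has a nonzero component in the generalized $(2g-2)$-eigenspace of $\mu(R)$, which is one-dimensional \cite[\S7]{KM10}. The same is true of the unit $\Psi_{R\times D^2}(1)$. Projection onto this eigenspace is given by a polynomial $p(R)$, and the pairing in \eqref{eq:pairing} is perfect. Hence $D^{\tilde w}_{\tilde X}(p(R))\neq0$.
\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

In this section we show that certain 4-manifolds induce maps which are killed by a fixed power of $U$. We then show that a nondegenerate $SU(2)$-abelian boundary leaves no room for such torsion.

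\subsection{Torsion cobordisms}
Let $W$ be a compact connected 4-manifold with connected boundary $Y$. Fix $a\in H_2(W)$ and $z\in\bA(W)$. For each admissible $(M,\lambda)$, the boundary connected sum $W_M=(M\times[0,1])\,\natural\,W$, with the 2-cycle $\lambda\times[0,1]+a$ and the insertion $z$, induces a map
\[ \Phi_M(W,a,z):I(M)\to I(M\#Y). \]

\begin{definition}
The triple $(W,a,z)$ is \emph{torsion} if there is an $n$, independent of $M$, such that $U^n\Phi_M(W,a,z)=0$ for every admissible $M$.
\end{definition}

\begin{lemma}\label{lem:squarezero}
Suppose $F\in H_2(W)$ has $F\cdot F=0$ and $a\cdot F$ odd. If $z$ is a polynomial in classes of $H_2(W)$ orthogonal to $F$, then $(W,a,z)$ is torsion.
\end{lemma}

\begin{proof}
Represent $F$ by a connected surface of genus $k\ge1$, and represent the classes in $z$ by surfaces disjoint from it. Then $\Phi_M$ is obtained by inserting the relative invariant of $\nu(F)=F\times D^2$ into the map induced by $W_M\smallsetminus\nu(F)$. We may place the point class in $\nu(F)$, and $U^{n_k}$ kills $I(F\times S^1)$ by Theorem \ref{thm:munoz}.
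\end{proof}

If a class $E$ of square $-1$ is represented by a sphere, then $\Phi_M(W,E,1)=0$. The next lemma says that this remains true up to torsion when no sphere is available.

\begin{lemma}\label{lem:minusone}
If $b_1(W)=0$ and $E\in H_2(W)$ has square $-1$, then $(W,E,1)$ is torsion.
\end{lemma}

\begin{proof}
Represent $E$ by a connected surface $F$ of genus $k\ge1$. Let $B=\nu(F)$ and $P=\partial B$. For $i\in\{0,1\}$ and $z\in\Lambda^*H_1(B)$, write
\[ \phi_i(z)=\Phi_M(B,iE,z):I(M)\to I(M\#P). \]
Regard $B_M$ as the first part of $W_M$, and let $G:I(M\#P)\to I(M\#Y)$ be induced by the rest. Up to sign, $G\phi_i(z)=\Phi_M(W,iE,z)$. Since $b_1(W)=0$, this vanishes when $z$ has positive degree.

The disk bundle $B$ is built from $B^4$ by attaching $2k$ one-handles, and then a $(-1)$-framed 2-handle along the Borromean knot in $S=\#^{2k}(S^1\times S^2)$. Zero-surgery on this knot is $F\times S^1$. So \eqref{eq:triangle} gives an exact sequence
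\[ I(M\#S)\xrightarrow{\ f\ }I(M\#P)\to I(M\#(F\times S^1)), \]
where the last 1-cycle is odd on $F$. The last group is killed by $U^{n_k}$, so the image of $f$ contains that of $U^{n_k}$. Since $\phi_0(z)=\pm f\circ j(z)$, Lemma \ref{lem:onehandle} gives
\begin{equation}\label{eq:span}
U^{n_k}I(M\#P)\subset\sum_z\operatorname{Im}\phi_0(z).
\end{equation}

An orientation-reversing diffeomorphism of $F$ is covered by a fiberwise antilinear map $\iota:B\to B$. This preserves the orientation of $B$ and sends $E$ to $-E$. After an isotopy it is the identity near a point of $P$, and so it extends by the identity over $B_M$. Let $\tau$ be the induced automorphism of $I(M\#P)$, multiplied by the sign with which $\iota$ acts on homology orientations of $B_M$. It commutes with $U$. Diffeomorphism invariance gives
\[ \tau\phi_0(z)=\phi_0(\iota_*z),\qquad\tau\phi_1(1)=\Phi_M(B,-E,1)=-\phi_1(1), \]
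where the last sign is $(-1)^{E\cdot E}$.

The element $\iota_*z-z$ has no term of degree zero, so $G(\tau-1)\phi_0(z)=0$ for all $z$. By \eqref{eq:span}, $G(\tau-1)U^{n_k}=0$. Composing with $\phi_1(1)$ yields $-2U^{n_k}G\phi_1(1)=0$.
\end{proof}

\subsection{A free module}

\begin{proposition}\label{prop:free}
Let $Y$ be nondegenerate $SU(2)$-abelian and let $\Sigma$ have genus $g\geq1$. Then $\cF_g=I(Y\#(\Sigma\times S^1),\pt\times S^1)$ is a free $\bV_g$-module of rank $p=|H_1(Y)|$.
\end{proposition}

\begin{proof}
We first describe the critical set $\mathcal C$ of the Chern--Simons functional. Let $\tilde N_g\to N_g$ be the $SO(3)$ bundle of framed connections. A flat connection on $\Sigma\times S^1$ is a point of $N_g$ together with a central holonomy $\pm1$ around the circle. So $\mathcal C$ has two components
\[ C_O^\pm\cong\tilde N_g\times_{SO(3)}O \]
for each conjugacy class $O\subset R(Y)$, and $\epsilon$ exchanges them. They are Morse--Bott nondegenerate, by Mayer--Vietoris and the vanishing of $H^1(Y;\ad\rho)$. Each is either $N_g$ or an $S^2$-bundle over $N_g$, so it is simply connected and of even dimension.

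By Leray--Hirsch, $H^*(C_O^\pm)$ is free over $H^*(N_g)$. A basis consists of $1$ and, if $O$ is a sphere, the vertical Euler class. Call these the \emph{generators}. By Subsection \ref{ssec:reps}, there are $p$ of them on the components $C_O^+$ and $p$ on the components $C^-_O$.

Perturb the functional by a small function which is Morse on $\mathcal C$. Filter the $\Z$-graded lift of the Floer complex by the critical values; this filtration is finite in each degree. We obtain the usual Morse--Bott spectral sequence converging to $\cF_g$ \cite{Fuk}, as in \cite[Theorem 4.6]{BS18}. Suppressing the periodicity and using Poincar\'e duality, its first page is $E^1=H^*(\mathcal C)$. The actions of $\bA(\Sigma)$, of $\epsilon$, and of diffeomorphisms respect the filtration. On $E^1$, the first is cup product with the $\mu$-classes. The other two are induced by the corresponding maps of $\mathcal C$, up to a sign on each component.

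We claim that the Morse--Bott indices of all components have the same parity. For $g=1$, the Euler characteristic of $\cF_1$ is $\pm2p$ by \cite[Corollary 1.4]{Sca}. Since $H^*(\mathcal C)$ has dimension $2p$ and lies in even degrees, the claim follows. In general, $C_O^+$ and $C_O^-$ have indices differing by $4$ mod $8$. The Atiyah--Patodi--Singer formula expresses the relative index of $C_O^+$ and $C_{O'}^+$ in terms of their dimensions and the differences of their Chern--Simons and rho invariants. These invariants add under connected sum, so $g$ enters only through $\frac12(\dim C_O^++\dim C_{O'}^+)$. The parity of this number does not depend on $g$, which proves the claim. Thus every differential changes the parity of the degree in $H^*(\mathcal C)$.

Next, choose a diffeomorphism $\varphi$ of $\Sigma$ which is the identity on a disk and acts on the homology of each handle by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Placing the 1-cycle and the connected sum over this disk, we extend $\varphi\times\mathrm{id}$ to $Y\#(\Sigma\times S^1)$. It preserves each component of $\mathcal C$, and $\varphi^2$ fixes each generator in $E^1$. The odd part of $H^*(\mathcal C)$ is spanned by generators times monomials in the $\mu$-classes having an odd number of factors from $H_1(\Sigma)$. The eigenvalues of $\varphi$ there are odd powers of $(3+\sqrt5)/2$, up to sign, so $\varphi^2$ fixes no nonzero odd class.

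Suppose $E^r=E^1$. The differential $d^r$ sends each generator to an odd class fixed by $\varphi^2$, hence to zero. As $d^r$ commutes up to sign with $\bA(\Sigma)$, it vanishes. So the spectral sequence collapses. It follows that
\[ \dim\cF_g=2p\dim H^*(N_g)=p\dim\bV_g, \]
and that $\cF_g$ is generated over $\bA(\Sigma)[\epsilon]$ by lifts of the $p$ generators on the $C_O^+$. By Theorem \ref{thm:munoz}(1) these define a surjection $\bV_g^{\oplus p}\to\cF_g$, which must be an isomorphism.
\end{proof}

\subsection{Vanishing of Donaldson invariants}

\begin{theorem}\label{thm:vanishing}
Let $(W,a,z)$ be torsion, with $Y=\partial W$ nondegenerate $SU(2)$-abelian. Let $V=W\,\natural\,(T^2\times D^2)$, and let $X=V\cup X'$ be closed with $b_2^+(X)>1$. If $w\in H^2(X)$ restricts on $V$ to the dual of $a+\pt\times D^2$, then $D^w_X(zz')=0$ for all $z'\in\bA(X')$.
\end{theorem}

\begin{proof}
By \eqref{eq:pairing}, it suffices to show that $\Psi_V(z)=0$. Take $n$ as in the definition of torsion, and choose $g$ with $\lceil g/2\rceil>n$. Consider
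\[ \phi=\Phi_{\Sigma\times S^1}(W,a,z)(1)\in\cF_g, \]
which satisfies $U^n\phi=0$. By Proposition \ref{prop:free} and Theorem \ref{thm:munoz}(3), the quotient $\cF_g/\fa\cF_g$ is free over $\C[x]/(U^{\lceil g/2\rceil})$. Any element of it killed by $U^n$ is therefore divisible by $U$. Hence
\begin{equation}\label{eq:divisible}
\phi\in U\cF_g+\fa\cF_g.
\end{equation}

Embed $\Sigma$ in $T^2\times D^2$ by adding $g-1$ trivial handles to $T^2\times\{0\}$, away from $\pt\times D^2$, inside the product of $T^2$ with a diameter of $D^2$. The complement $Q$ of $\nu(\Sigma)$ is a cobordism from $\Sigma\times S^1$ to $T^3$. Pushing $\Sigma$ to one side of the diameter shows that every cycle on $\Sigma\times\pt$ is homologous in $Q$ to a cycle on $T^2\times\pt\subset T^3$.

Summing $Q$ with $Y\times[0,1]$ along an arc gives a map $q:\cF_g\to\cF_1$, and $q(\phi)=\pm\Psi_V(z)$ by the composition law. Theorem \ref{thm:munoz} with $g=1$ says that $U$, $[T^2]$ and $H_1(T^2)$ act as zero on $\cF_1$. So $q$ kills the right side of \eqref{eq:divisible}.
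\end{proof}

\section{Symplectic fillings}\label{sec:fillings}

We now prove Theorem \ref{thm:symplectic}. Let $W$ be a filling of a nondegenerate $SU(2)$-abelian manifold $Y$. Add a collar to $W$ and join it to the Stein domain $D^*T^2\cong T^2\times D^2$ by a Weinstein 1-handle. The result is a filling $V=W\,\natural\,(T^2\times D^2)$ containing $Y$ as a hypersurface of contact type. The zero section $T$ is Lagrangian, and $H_2(V)=H_2(W)\oplus\Z T$.

Cap off $V$ as in Lemma \ref{lem:cap} to get $(X,\omega)$, with $X=V\cup X'$. Since $H^3(X,V)\cong H_1(X')=0$, every class in $H^2(V)$ extends to $X$.

\subsection{Definiteness and the fundamental group}

\begin{proof}[Proof of Theorem \ref{thm:symplectic}(1)]
The intersection form of $W$ is nondegenerate, since $Y$ is a rational homology sphere. Suppose that $b_2^+(W)>0$. After blowing up $W$, we may assume that $b_2^-(W)>0$ as well. Choose $w\in H^2(X)$ extending the dual of $\pt\times D^2$. Perturb and rescale $\omega$ so that its class is integral and still vanishes on $T$.

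Apply Lemma \ref{lem:nonzero}, absorbing the blow-ups smoothly into $X'$. This leaves $w|_V$ unchanged, and gives a class $R$ with $R\cdot T=0$ and $D_X^w(R^l)\ne0$. The image of $H_2(\partial V;\Q)$ in $H_2(V;\Q)$ is spanned by $T$, so $R$ has zero intersection with every surface in $\partial V$. By Mayer--Vietoris, $R$ is the sum of a class in $H_2(W;\Q)$ and a class $u\in H_2(X';\Q)$. So for some $j$, the homogeneous polynomial
\[ v\mapsto D^w_X(v^ju^{l-j}) \]
on $H_2(W;\R)$ is not identically zero. The set where $v\cdot v<0$ is a nonempty open cone. It therefore contains an integral class $v$ at which this polynomial is nonzero.

The orthogonal complement of $v$ in $H_2(W)$ contains a class $F_0$ with $F_0\cdot F_0=n\ge2$. Blow up $n$ points of $W$ to get $\hat W\subset\hat X$, with exceptional classes $E_1,\dots,E_n$, and let $F=F_0-\sum E_i$. Then $F\cdot F=0$ and $E_1\cdot F=1$, and both $v$ and $E_1-E_2$ are orthogonal to $F$. By Lemma \ref{lem:squarezero}, the triple $(\hat W,E_1,(E_1-E_2)v^j)$ is torsion. Theorem \ref{thm:vanishing} and \eqref{eq:blowup} now give
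\[ 0=D^{w+E_1}_{\hat X}\big((E_1-E_2)v^ju^{l-j}\big)=\pm D^w_X(v^ju^{l-j}), \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symplectic}(2)]
This is a standard covering argument. Suppose the image of $\pi_1(Y)$ lies in a proper subgroup of finite index, and let $\tilde W$ be the corresponding cover. One component of $\partial\tilde W$ maps diffeomorphically to $Y$, so there is at least one other component. Capping off all the others using Lemma \ref{lem:cap} gives a filling of $Y$ with $b_2^+>0$. This contradicts part (1).
\end{proof}

\subsection{Classes of square $-1$}

\begin{proof}[Proof of Theorem \ref{thm:symplectic}(3)]
Suppose $E\in H_2(W)$ has square $-1$. We will find a symplectic $(-1)$-sphere in $W$.

By part (2), $b_1(W)=0$ and $H_1(\partial V)\to H_1(V)$ is onto. We may therefore choose $X$ so that Theorem \ref{thm:witten} applies. Let $w$ extend the dual of $E+\pt\times D^2$. Lemma \ref{lem:minusone} and Theorem \ref{thm:vanishing} imply that
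\[ \sum_K(-1)^{(w^2+K\cdot w)/2}SW_X(K)\,e^{K\cdot h}=0\qquad\text{for all }h\in H_2(X';\R). \]
Distinct exponentials are linearly independent, and $SW_X(K_X)\neq0$. So there is a class $e\ne0$ which vanishes on $H_2(X';\R)$ and has $SW_X(K_X-2e)\ne0$. Rationally, $e$ comes from $H_2(V)$. We write $e=e_W+cT$ with $e_W\in H_2(W;\Q)$.

Let $\alpha$ be the contact form induced on $Y$. For $t>2$, insert a neck to form
\[ X_t=W\cup([0,t]\times Y)\cup(X\smallsetminus W). \]
Give it the symplectic form $\omega_t$ which equals $\omega$, $d(\exp(s)\alpha)$ and $\exp(t)\omega$ on the three pieces, where $s$ is the neck coordinate. This is a deformation of $\omega$, so it has the same canonical class. As $T$ is Lagrangian, $\omega_t(e)=\omega(e_W)$ does not depend on $t$. Choose a compatible almost complex structure which is independent of $t$ on $X\smallsetminus W$, cylindrical on the neck, and generic in the interior of $W$. By Theorem \ref{thm:taubes}, there is a closed irreducible holomorphic curve $C\subset X_t$ of area at most $\omega(e_W)$.

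On $([t-2,t]\times Y)\cup(X\smallsetminus W)$, the almost complex structure and the form $\exp(-t)\omega_t$ do not depend on $t$. By the monotonicity lemma, a closed curve meeting $([t-1,t]\times Y)\cup(X\smallsetminus W)$ has area at least a fixed positive multiple of $\exp(t)$. So $C$ misses this set when $t$ is large. The maximum principle on the neck then gives $C\subset W$. By Stokes' theorem $C$ is not contained in $Y$, so it meets the region where the almost complex structure is generic.

Let $g$ be the genus of the normalization of $C$. Genericity gives $g-1-K_X\cdot C\ge0$. The adjunction formula gives $C\cdot C+K_X\cdot C=2g-2+2\delta$, where $\delta\ge0$, with equality only if $C$ is embedded. Hence
\[ C\cdot C\ge g-1+2\delta. \]
But $C$ has positive area and $W$ is negative definite, so $C\cdot C<0$. Thus $g=\delta=0$ and $C\cdot C=-1$, and $W$ is not minimal.
\end{proof}

\section{Definite lattices and instantons}\label{sec:lattices}

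In this section we prove Theorem \ref{thm:smooth}. We first find a suitable vector in the intersection lattice, and then study instantons on the bundle it determines.

\subsection{Short vectors}

\begin{lemma}\label{lem:lattice}
Let $L=\Z^k\oplus L_0$ be an orthogonal sum of positive definite integral lattices, where $\Z^k$ is standard, and let $L^*$ be the dual lattice. If $\rank L_0\ge\det L_0$, then there is a nonzero $e\in L_0$ such that
\begin{enumerate}
\item $|e+2v|\ge|e|$ for all $v\in L^*$;
\item $e$ is not a sum of two nonzero orthogonal vectors of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of $y\in L\otimes\R$ which are shortest in the coset $y+2L^*$. Equivalently,
\[ P=\{y : |y\cdot v|\le|v|^2\text{ for all }v\in L^*\}, \]
so $P$ is convex and symmetric. Its intersection with $L_0\otimes\R$ is twice the Voronoi cell of $L_0^*$.

Let $n=\rank L_0$, and let $y$ be a vertex of that Voronoi cell. At least $n$ facets meet at $y$, so at least $n+1$ points of $L_0^*$, including the origin, are nearest to $y$. Since $n+1>|L_0^*/L_0|$, two of them, $u\ne u'$, are congruent modulo $L_0$. Both $2(u-y)$ and $2(y-u')$ lie in $P$, hence so does their midpoint $u-u'$. Thus $L_0\cap P$ contains a nonzero vector. Let $e$ be a shortest one. It satisfies (1).

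Suppose $e=a+b$, with $a,b\in L$ nonzero and orthogonal. Write $a=a_1+a_0$ and $b=-a_1+b_0$, with $a_1\in\Z^k$ and $a_0,b_0\in L_0$. From $e\cdot a_0\le|a_0|^2$ we get $a_0\cdot b_0\le0$. As $0=a\cdot b=a_0\cdot b_0-|a_1|^2$, it follows that $a_1=0$, so $a\in L_0$. Now $a-b=e-2b$ has the same length as $e$ and lies in the same coset of $2L^*$, so it lies in $P$. By convexity $a\in P$. But $|a|<|e|$, contrary to the choice of $e$.
\end{proof}

\subsection{The moduli space}\label{ssec:moduli}
Let $W$ and $Y$ be as in Theorem \ref{thm:smooth}. Density gives $H_1(W,Y)=0$ and $b_1(W)=0$. Hence $H_2(W)\cong H^2(W,Y)$ is torsion-free. With the negative of the intersection form, it is a lattice $L=\Z^k\oplus L_0$, where $L_0$ has no vector of length $1$. The group $H^2(W)$ has torsion subgroup isomorphic to $H_1(W)$, with quotient $L^*$. The exact sequence
\[ 0\to L\to H^2(W)\to H_1(Y)\to H_1(W)\to0 \]
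then shows that
\[ |H_1(Y)|=\det L_0\cdot|H_1(W)|^2. \]
So Theorem \ref{thm:smooth} asserts that $\rank L_0<\det L_0$. Suppose this fails. Take $e$ from Lemma \ref{lem:lattice}, and put $m=|e|^2\ge2$.

Give $W$ a metric which is a product near $Y$, and attach an end to form $W^*=W\cup([0,\infty)\times Y)$. We consider connections on $U(2)$ bundles over $W^*$ whose determinant is a fixed line bundle with $c_1=e$, trivialized on the end, modulo determinant-1 gauge transformations. Finite-energy solutions of the anti-self-duality equation converge to flat $SU(2)$ connections on $Y$, all of which are reducible and nondegenerate. We use the standard analysis for this situation, for which see \cite[Chapters 3--5]{Don02}, \cite[\S3]{KM11} and \cite{ME}. Write $\kappa(A)=-\frac14\int p_1(\ad A)$ for the topological energy of $A$, and $d(A)$ for the formal dimension of the moduli space containing it.

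We perturb the equation using small holonomy perturbations of the Chern--Simons functional which vanish on reducible connections. One is translation invariant on the end, a second is supported in $[0,1]\times Y$, and the equation on $W$ itself is unperturbed. By nondegeneracy, the critical points on $Y$ and their critical values are unchanged. The reducible solutions are unchanged as well.

\begin{lemma}\label{lem:irreducible}
Let $\Sigma\subset W$ be a connected surface with $\pi_1(\Sigma)\to\pi_1(W)$ onto. A solution $A$ on $W^*$ which is reducible on $\nu(\Sigma)$, or on some slice $\{t\}\times Y$, is reducible.
\end{lemma}

\begin{proof}
By unique continuation, reducibility on one slice implies reducibility on the whole cylindrical region, including a collar of $Y$ in $W$. So it suffices to show that $A|_W$ is reducible, given that it is reducible on an open set $O$ which is either this collar or $\nu(\Sigma)$. In both cases, the image of $\pi_1(O)$ lies in no proper finite-index subgroup of $\pi_1(W)$.

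If $A|_W$ is not flat, then its pullback to the universal cover is reducible by \cite[Lemma 4.3.21]{DK}. So $\ad A$ has a unique parallel real line subbundle. This is trivial on $O$, hence on $W$, and $A|_W$ is reducible.

If $A|_W$ is flat, the case $O=\nu(\Sigma)$ is clear. In the other case, let $\Gamma\subset SO(3)$ be the holonomy group of $\ad A|_W$. The image of $\pi_1(Y)$ is a finite subgroup $\Gamma_0$ of a circle. The finitely generated linear group $\Gamma$ is residually finite, so its finite subgroup $\Gamma_0$ is an intersection of subgroups of finite index. Density forces $\Gamma=\Gamma_0$, and again $A|_W$ is reducible.
\end{proof}

A reducible trajectory on $\R\times Y$ is constant, since $b_1(Y)=0$. We can therefore choose the first perturbation so that all nonconstant trajectories $B$ are regular. They then satisfy $d(B)\ge1$ and $\kappa(B)>0$. By Lemma \ref{lem:irreducible}, we can choose the second perturbation so that all irreducible solutions on $W^*$ are regular.

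Since $b_1(W)=b_2^+(W)=0$, reducible solutions on $W^*$ correspond to unordered pairs $\{a,b\}\subset H^2(W)$ with $a+b=e$. Such a solution has $\kappa=\frac14|a-b|^2$, and its limit is the trivial connection exactly when $a,b\in L$. As $a-b=e-2b$, Lemma \ref{lem:lattice}(1) gives
\begin{equation}\label{eq:energy}
\kappa(A)\ge m/4\quad\text{for every reducible solution $A$, whatever its limit.}
\end{equation}

Let $\cM$ be the moduli space of solutions with trivial limit and $\kappa=m/4$. Its irreducible part $\cM^*$ is an orientable manifold \cite{Don87} of dimension $8\kappa-3=2m-3$. A reducible in $\cM$ has $a,b\in L$ and $|a-b|=|a+b|$, so $a\cdot b=0$. By Lemma \ref{lem:lattice}(2), there is exactly one, namely the solution $A_e$ given by $\{0,e\}$.

\subsection{Counting the ends}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We continue with the notation above. Represent $e$ by connected surfaces $\Sigma_1,\dots,\Sigma_{m-2}$, each carrying $\pi_1(W)$, such that no point lies in three of their closed tubular neighborhoods. By Lemma \ref{lem:irreducible}, irreducible solutions remain irreducible on each $\nu(\Sigma_i)$. So, as in \cite[\S2]{KM95}, we can choose divisors $V_i$ dual to $2\mu(e)$, defined by restriction to $\nu(\Sigma_i)$, all of whose intersections are transverse to all moduli spaces of irreducible solutions on $W^*$. Then
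\[ \mathcal N=\cM^*\cap V_1\cap\dots\cap V_{m-2} \]
is an oriented 1-manifold.

We claim that $\mathcal N$ is compact outside any neighborhood of $A_e$. A sequence in $\mathcal N$ has a subsequence converging to a solution $A_0$ on $W^*$, followed by $l\ge0$ nonconstant trajectories, with bubbles of total charge $s\ge0$. Suppose $l+s>0$. Then $\kappa(A_0)<m/4$, so $A_0$ is irreducible by \eqref{eq:energy}. Each trajectory has $d\ge1$, and each is glued along a flat connection whose stabilizer has dimension at least $1$. Additivity of the index therefore gives
\[ d(A_0)\le2m-3-2l-8s. \]
Each bubble point lies in at most two of the $\nu(\Sigma_i)$, so $A_0$ lies in at least $m-2-2s$ of the divisors. By transversality,
\[ 0\le d(A_0)-2(m-2-2s)\le1-2l-4s, \]
which is impossible. So $l=s=0$, and the subsequence converges in $\cM$, either to $A_e$ or to a point of $\mathcal N$. This proves the claim.

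It remains to count the ends at $A_e$. The part of the deformation complex fixed by the stabilizer has $H^1=H^2=0$, since $b_1(W)=b_2^+(W)=0$. The remaining part is complex linear, of complex index $m-1$. So a neighborhood of $A_e$ in $\cM$ is modeled on $f^{-1}(0)/U(1)$, for an equivariant map
\[ f:\C^{m-1+r}\to\C^r \]
with $U(1)$ acting by scalars. The zeros of $f$ other than the origin are irreducible, hence regular. For a generic small radius, the link $\Lambda$ of $A_e$ is thus the zero set of a transverse section of $\mathcal O(1)^{\oplus r}$ over $\CP^{m-2+r}$. On this projective space, $2\mu(e)$ is $\pm(e\cdot e)=\pm m$ times the hyperplane class \cite[\S5.1]{DK}. The signed number of points of $\mathcal N\cap\Lambda$ is therefore
\[ \big\langle(2\mu(e))^{m-2},[\Lambda]\big\rangle=\pm m^{m-2}\neq0. \]
But these points form the boundary of a compact oriented 1-manifold. This contradiction proves Theorem \ref{thm:smooth}, and with it Theorem \ref{thm:main}.
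\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sharpness}
Fix $d,n\ge1$ and distinct nonzero constants $c_1,\dots,c_d$. The surface
\[ \Big\{xy=\prod_{i=1}^d(z^n-c_i)\Big\}\subset\C^3 \]
is the Milnor fiber of the $A_{dn-1}$ singularity, so it is simply connected with Euler characteristic $dn$. The $n$th roots of unity act freely on it by $\zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta z)$. The quotient gives a well-known Stein filling $W$ of the lens space $L(dn^2,dn-1)$, with $H_1(W)=\Z/n$ and $b_2(W)=d-1$. Thus equality holds in \eqref{eq:main}; compare \cite{AMP}. In particular, the strict inequality in Theorem \ref{thm:main} cannot be relaxed for any value of $b_2(W)$ and $|H_1(W)|$.

\subsection{Legendrian surgeries}
Legendrian surgery on an $n$-component link in $S^3$ has a Stein filling with $b_2=n$. Theorem \ref{thm:main} therefore gives a criterion in which the rotation numbers play no role.

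\begin{corollary}
Let $Y$ be a rational homology sphere obtained by Legendrian surgery on an $n$-component link in $S^3$. If $\pi_1(Y)$ is cyclically finite and $n\ge|H_1(Y)|$, then $\pi_1(Y)$ has an irreducible $SU(2)$ representation. \qed
\end{corollary}

For instance, this applies to every Legendrian link whose surgery has the negative definite $D_n$ lattice as its linking matrix, with $n\ge4$, since then $|H_1(Y)|=4$. For the standard plumbing link, $Y$ is a prism manifold, which is an instanton L-space by \cite{ABDS}. Its representations are of course easy to write down. The example shows that \eqref{eq:main} fails for instanton L-spaces, so Theorem \ref{thm:main} cannot be deduced from a lower bound on the rank of framed instanton homology.

\end{document}
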